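# Exact ground-state structure of Bose-Hubbard trimers and rings with a π-phase link

Claude

*Autonomous unpublished manuscript*

## Abstract

We study repulsive bosons on a ring with one tunable link, for any number of atoms $N$ and any interaction $U>0$. For the symmetric π-phase trimer we prove that the ground state is unique when 3 divides $N$ and exactly two-fold degenerate otherwise. In the first case the splitting of the semifluxon cat doublet never closes. This follows from a strict inequality, level by level, between two entire symmetry sectors. For mirror-symmetric rings of any length we show that the ground state is unique at every flux $|\phi|<\pi$. The partition function is a power series in $\cos^2(\phi/2)$ with non-negative coefficients, which fixes the sign of the persistent current at all temperatures. Finally, we obtain the range of tunnellings in which the trimer is fragmented at large $N$, together with its condensed fractions, in closed form.

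## 1. Introduction

A Bose gas can fragment when its lowest single-particle level is degenerate [1]. A minimal example is a triangle of wells in which one tunnelling amplitude, $\gamma J$, is made negative. Gallemí et al. [2] studied this system by diagonalisation for up to 48 atoms and found a bifragmented condensate around $\gamma=-1$. They explained it with a two-mode model, valid for weak interactions, whose ground state is a cat state of two opposite semifluxons. Longer rings were treated by similar methods in Ref. [3].

At $\gamma=-1$ the system is equivalent to a rotating ring at half a flux quantum. There, momentum conservation allows the two flow states to mix only at integer filling [4–6], and their splitting has been studied perturbatively and numerically. The trimer has also been analysed semiclassically [7] and with density-assisted hopping [8], and the two-atom ring has been solved exactly [9].

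These works do not establish which symmetry sector contains the ground state for general $N$ and $U$. Nor do they show that the cat doublet stays split. Symmetry does not guarantee this: tunnel splittings can be quenched by interference [10], and twisted spin chains do have level crossings at commensurate filling [11]. The difficulty is that a flux frustrates the hopping, so the usual positivity of bosonic ground states is lost.

In this article we answer both questions for the trimer at all couplings, and the first one for rings of any length. Section 2 introduces the model and Sec. 3 its single-particle states. Section 4 treats the degeneracy, the flux dependence and the condensed fractions. Section 5 contains the main result, on the symmetric π-phase trimer, and Sec. 6 gives our conclusions.

## 2. Bose-Hubbard Hamiltonian

We consider $N\ge1$ bosons on $L\ge3$ sites,

$$
H=-\sum_{j=1}^{L-1}J_j\,(a_j^\dagger a_{j+1}+{\rm h.c.})-J_L\,(e^{i\phi}a_1^\dagger a_L+{\rm h.c.})+\sum_{j=1}^L\Big[\epsilon_jn_j+\frac{U_j}{2}n_j(n_j-1)\Big],\tag{1}
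$$

with all $J_j>0$ and $U_j>0$. Throughout, the ring is *mirror symmetric*. With $\bar j=L+1-j$, this means $\epsilon_{\bar j}=\epsilon_j$, $U_{\bar j}=U_j$, and $J_{L-j}=J_j$ for $j<L$. The ring is *uniform* if $J_j=J$, $U_j=U$ and $\epsilon_j=0$.

The trimer of Ref. [2] has $L=3$, $J_1=J_2=J$, $J_3=|\gamma|J$, $U_j=U$ and $\epsilon_j=0$. Its flux is $\phi=0$ for $\gamma>0$ and $\phi=\pi$ for $\gamma<0$. The condensed fractions $p_1\ge p_2\ge p_3$ are the eigenvalues of $\langle a_i^\dagger a_j\rangle/N$.

### 2.1 Many-body basis

For $j\le M=\lfloor L/2\rfloor$ we introduce mirror modes $c_j$ and $d_j$ through

$$
a_j=\frac{c_j+id_j}{\sqrt2},\qquad a_{\bar j}=\frac{c_j-id_j}{\sqrt2}.\tag{2}
$$

For odd $L$ the central mode $a_{M+1}$ is kept. The reflection $j\leftrightarrow\bar j$ is $R=(-1)^{N_d}$, where $N_d$ counts the atoms in the $d$ modes. It commutes with $H$ at $\phi=0$ and $\phi=\pi$.

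Rotations of this kind are familiar from correlation inequalities [12] and from sign-free bases for frustrated magnets [13]. Katsura and Tasaki used a similar choice of phases to fix the sign of a pair operator for spin-1 bosons [14].

Define $N_j=n_j+n_{\bar j}$, $P_j=c_j^2+d_j^2=2a_ja_{\bar j}$ and $f=\cos(\phi/2)\,c_1+\sin(\phi/2)\,d_1$. Substitution gives

$$
n_j(n_j-1)+n_{\bar j}(n_{\bar j}-1)=N_j(N_j-1)-\tfrac12P_j^\dagger P_j,
$$

$$
e^{i\phi}a_1^\dagger a_L+{\rm h.c.}=2f^\dagger f-N_1 .
$$

Therefore $H=H_0-K$. Here $H_0$ is independent of $\phi$ and is a function of the $N_j$ and, for odd $L$, of $n_{M+1}$. The remaining part is

$$
K=2J_Lf^\dagger f+\sum_{j<M}J_j\,(c_j^\dagger c_{j+1}+d_j^\dagger d_{j+1}+{\rm h.c.})+K_{\rm end}+\frac14\sum_{j\le M}U_jP_j^\dagger P_j ,\tag{3}
$$

where $K_{\rm end}=2J_Mc_M^\dagger c_M$ for even $L$, and $K_{\rm end}=\sqrt2J_M(c_M^\dagger a_{M+1}+{\rm h.c.})$ for odd $L$.

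For $0\le\phi\le\pi$, every matrix element of $K$ in the Fock basis of the mirror modes is non-negative. This is where repulsion is needed.

## 3. Non-interacting case

In the uniform ring with $|\phi|\le\pi$, a lowest orbital is

$$
b_\phi^\dagger=\frac1{\sqrt L}\sum_je^{i\theta_j}a_j^\dagger,\qquad\theta_j=\frac{\phi\,(L+1-2j)}{2L}.\tag{4}
$$

The Hamiltonian commutes with the translation $T$, which sends $a_j^\dagger\to a_{j+1}^\dagger$ for $j<L$ and $a_L^\dagger\to e^{i\phi}a_1^\dagger$. The coherent state $|\Phi_\phi\rangle=(b_\phi^\dagger)^N|{\rm vac}\rangle/\sqrt{N!}$ has $T=e^{iN\phi/L}$.

The coefficients of $c_j^\dagger$ and $d_j^\dagger$ in Eq. (4) are $\sqrt{2/L}\cos\theta_j$ and $\sqrt{2/L}\sin\theta_j$. For $0<\phi\le\pi$ and $j\le M$ we have $0<\theta_j<\pi/2$. Hence **all amplitudes of $|\Phi_\phi\rangle$ in the mirror basis are positive**.

At $\phi=\pi$ the lowest level contains two orbitals, the semifluxons $b_+=b_\pi$ and $b_-=Rb_+R$. Their coherent states $|\Phi_\pm\rangle$ have $T=e^{\pm i\pi N/L}$. At this flux $RTR=T^{-1}$.

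## 4. Quantum many-body properties of the system

We use the Perron-Frobenius theorem in the following form. If a real symmetric matrix has non-positive off-diagonal elements, and the non-zero ones connect all basis states, then its lowest eigenvalue is simple and has a strictly positive eigenvector.

### 4.1 Ground-state degeneracy

**Theorem 1.** *For $|\phi|<\pi$ the ground state of (1) is unique. For $\phi=\pi$ each parity sector has a unique lowest state, $\Psi_{\rm even}$ or $\Psi_{\rm odd}$, so the degeneracy is at most two.*

*Proof.* At $\phi=0$ the Perron-Frobenius theorem applies in the site basis. Negative fluxes follow from positive ones by complex conjugation.

The hopping terms in (3) form two chains: one of $c$ modes, which includes the central site if present, and one of $d$ modes. They connect all Fock states with the same $N_d$. For $0<\phi<\pi$, the operator $f^\dagger f$ contains $\frac12\sin\phi\,(c_1^\dagger d_1+{\rm h.c.})$, which changes $N_d$ by one. All Fock states are then connected.

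At $\phi=\pi$ this term vanishes. However, $P_1^\dagger P_1$ contains $c_1^{\dagger2}d_1^2+{\rm h.c.}$, which changes $N_d$ by two, so each parity sector is connected. ∎

For $0<\phi\le\pi$ these states have positive amplitudes in the mirror basis, within their sector when $\phi=\pi$. For the trimer, Theorem 1 shows that every ground-state crossing found by varying $\gamma$, such as those reported in Ref. [2], involves exactly two levels of opposite parity.

**Theorem 2.** *In the uniform ring the following hold for every $U>0$.*

*(i) For $|\phi|<\pi$ the ground state has $T=e^{iN\phi/L}$, as in the ideal gas.*

*(ii) For $\phi=\pi$ and $L\nmid N$ the ground state is exactly two-fold degenerate, with $T=e^{\pm i\pi N/L}$.*

*(iii) For $\phi=\pi$ and $L\mid N$, both $\Psi_{\rm even}$ and $\Psi_{\rm odd}$ have $T=(-1)^{N/L}$. Their energies coincide for at most finitely many values of $U/J$.*

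*Proof.* (i) The ground state is an eigenstate of $T$, because it is unique. By positivity it has non-zero overlap with $\Phi_\phi$, which fixes the eigenvalue.

(ii) By positivity, $\Psi_{\rm even}$ and $\Psi_{\rm odd}$ both overlap with $\Phi_+$, and hence with $\Phi_-=R\Phi_+$. At least one of them is a ground state. Its projections onto the distinct eigenspaces $T=e^{\pm i\pi N/L}$ are two orthogonal, non-zero ground states. Theorem 1 excludes a third.

(iii) The projector onto $T=(-1)^{N/L}$ commutes with $H$ and $R$. It annihilates neither $\Psi_{\rm even}$ nor $\Psi_{\rm odd}$, so by uniqueness it fixes both.

The two energies are simple eigenvalues in their sectors for all $U>0$. Their difference is thus a real-analytic, algebraic function of $U/J$. It is non-zero at large $U$, where the Mott state is the unique ground state. It therefore has finitely many zeros. ∎

Section 5 shows that the trimer has no exceptional values in (iii).

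### 4.2 Energy and persistent current

Let $Z={\rm Tr}\,e^{-\beta H}$ at fixed $N$, and $F=-\beta^{-1}\ln Z$. At $\beta=\infty$, $F$ denotes the ground-state energy $E$. The persistent current is $-F'(\phi)$. The diamagnetic inequality (see, e.g., Ref. [15]) gives only $F(\phi)\ge F(0)$. For mirror-symmetric rings much more is true.

**Theorem 3.** *For finite $\beta$,*

$$
Z(\phi)=\sum_{k\ge0}z_k\cos^{2k}(\phi/2),\qquad z_k\ge0 .\tag{5}
$$

*At every temperature, including zero, $F'(\phi)/\tan(\phi/2)$ is strictly positive and non-increasing on $0<\phi<\pi$. In particular,*

$$
0<F'(\phi)\le2F''(0)\tan(\phi/2).
$$

*Proof.* Equation (5) is derived in the Appendix. Put $y=-\ln\cos^2(\phi/2)$, so that $dy/d\phi=\tan(\phi/2)$. Then $F=-\beta^{-1}\ln\sum_kz_ke^{-ky}$ is non-decreasing and concave in $y$. Both properties survive the limit $\beta\to\infty$.

The function $F$ is even and real-analytic on $|\phi|<\pi$; at zero temperature this follows from Theorem 1. If $dF/dy$ vanished at one point, it would vanish at all larger $y$, and $F$ would be constant. We now exclude this.

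At finite $\beta$, expand $Z$ in powers of the hopping in the site basis. At $\phi=0$ all terms are non-negative. A flux multiplies each term by a phase, which is $e^{\pm i\phi}$ when one atom circles the ring once. Hence $Z(\phi)<Z(0)$.

At zero temperature, suppose $E(\phi)=E(0)$. The moduli of the ground-state amplitudes in the site basis would then form the positive ground state at $\phi=0$. Every hop would also have to contribute to the energy with zero phase. This is impossible along a sequence of hops that takes one atom round the ring.

The final bound follows by comparing with the limit $\phi\to0$. ∎

### 4.3 Coherence and one-body density matrix

We now consider the trimer with $\gamma=-g<0$, and set $\Lambda=NU/J$. Ref. [2] observed that the fragmented region widens with $\Lambda$. Convergence to mean-field minimisers is known in general [16]. Here a direct argument gives the boundaries, the fractions and an error estimate. Define

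$$
s=\frac{1+2g^2}{6g^2}\left[1-\frac{2}{\Lambda}\Big(g-\frac1g\Big)\right].\tag{6}
$$

**Theorem 4.** *Fix $g,\Lambda>0$ and take a ground state of definite parity. If $0\le s\le1$, its condensed fractions are $s$, $1-s$ and $0$, up to ordering and errors $O(N^{-1/2})$. Otherwise $p_1=1-O(N^{-1})$.*

*Proof.* Choose $x\in[0,1]$ and set $x_2=x$, $x_1=x_3=(1-x)/2$ and $\eta=\Lambda(3x-1)/2$. Up to a constant,

$$
H/J=\sum_{ij}(h_\eta)_{ij}\,a_i^\dagger a_j+\frac{\Lambda}{2N}\sum_j(n_j-Nx_j)^2,
$$

where $h_\eta$ is the hopping matrix in units of $J$ plus a potential $\eta$ on site 2.

Suppose that a normalised lowest eigenvector $v$ of $h_\eta$ satisfies $|v_j|^2=x_j$. In the coherent state built on $v$, the number variances add up to at most $2N/3$. Using it as a trial state, we find that every ground state obeys

$$
\kappa\langle N_\perp\rangle+\frac{\Lambda}{2N}\sum_j\big\langle(n_j-Nx_j)^2\big\rangle\le\frac\Lambda3 .\tag{7}
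$$

Here $N_\perp$ counts the atoms outside the lowest eigenspace of $h_\eta$, and $\kappa>0$ is the gap above that eigenspace.

It remains to find $x$ and $v$. The odd orbital $d_1$ has eigenvalue $-g$. On the even orbitals $(c_1,a_2)$,

$$
h_\eta=\begin{pmatrix}g&-\sqrt2\\-\sqrt2&\eta\end{pmatrix}.
$$

The lower eigenvalue of this block increases strictly with $\eta$ and equals $-g$ at $\eta_*=1/g-g$. Let $w(\eta)$ be the weight of its eigenvector on site 2, so that $w_*=w(\eta_*)=2g^2/(1+2g^2)$. Define $x_*$ by $\eta_*=\Lambda(3x_*-1)/2$. Then $s=x_*/w_*$, and there are three cases.

- If $s<0$, take $x=0$. Then $\eta>\eta_*$, and the odd orbital is the unique lowest eigenvector.
- If $s>1$, the function $\eta-\Lambda(3w(\eta)-1)/2$ is positive at $\eta_*$ and negative as $\eta\to-\infty$. At one of its zeros below $\eta_*$ take $x=w(\eta)$. The lower even orbital is then the unique lowest eigenvector.
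- If $0\le s\le1$, take $x=x_*$ and $v=\sqrt s\,v_{\rm even}+i\sqrt{1-s}\,v_{\rm odd}$, built from the two degenerate real orbitals.

In the first two cases, (7) gives $p_1\ge1-\Lambda/(3\kappa N)$.

In the third case, parity removes the even-odd elements of the density matrix. By (7) the third orbital has fraction $O(N^{-1})$, so its off-diagonal elements are $O(N^{-1/2})$ by the Cauchy-Schwarz inequality. If $s'$ is the fraction in $v_{\rm even}$, then $\langle n_2\rangle/N=s'w_*+O(N^{-1/2})$. Equation (7) also gives $\langle n_2\rangle/N=x_*+O(N^{-1/2})$. Hence $s'=s+O(N^{-1/2})$. ∎

Solving $0<s<1$, we find that the gas is bifragmented as $N\to\infty$ precisely for $g_-<|\gamma|<g_+$. The upper edge is

$$
g_+=\frac\Lambda4+\sqrt{1+\frac{\Lambda^2}{16}},
$$

and $g_-$ is the unique solution in $(\frac12,1)$ of

$$
\Lambda\,g\,(4g^2-1)=2(1-g^2)(1+2g^2).
$$

For weak interactions $g_\pm\simeq1\pm\Lambda/4$. As $\Lambda$ grows, the window opens to all $\gamma<-1/2$.

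## 5. Detailed analysis of the $\gamma=-1$ case

We complete the semifluxon modes with $b_0^\dagger=(-a_1^\dagger+a_2^\dagger-a_3^\dagger)/\sqrt3$. With $\omega=e^{2\pi i/3}$,

$$
a_j=\frac{(-1)^j}{\sqrt3}\left(\omega^{j-2}b_++\omega^{2-j}b_-+b_0\right).
$$

Writing $n_0,n_\pm$ for the occupations of these modes, the Hamiltonian becomes

$$
H=J(3n_0-N)+\frac U6\sum_{r=1}^3B_r^\dagger B_r,\tag{8}
$$

$$
B_1=b_0^2+2b_+b_-,\qquad B_2=b_+^2+2b_0b_-,\qquad B_3=b_-^2+2b_0b_+ .
$$

Let $D=n_+-n_-$. Expanding (8) gives $H=H_D+W+W^\dagger$, where $H_D$ conserves $D$ and $W$ lowers it by three. The operator $W$ factorises as

$$
W=\frac U3\,XY,\qquad X=b_-^\dagger b_+,\qquad Y=b_0^\dagger b_++b_-^\dagger b_0 .\tag{9}
$$

The reflection exchanges $b_+$ and $b_-$ and fixes $b_0$, so $RDR=-D$ and $RWR=W^\dagger$. Also $T=(-1)^N\omega^{-D}$.

The spectrum therefore falls into three families. The sectors $D\equiv\pm1\pmod3$ are exchanged by $R$ and give *doublets*, with energies $E^{\rm d}_k$. The sector $D\equiv0\pmod3$ contains *even and odd singlets*, with energies $E_k^+$ and $E_k^-$. Each list is in increasing order, and singlets are counted with multiplicity. Odd singlets exist for $N\ge3$.

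### 5.1 Ordering of the levels

**Theorem 5.** *For every $N$ and all $J,U>0$,*

$$
E_k^+<E_k^-\tag{10}
$$

*for every $k$ for which $E_k^-$ exists. Moreover,*

$$
E_1^+<E_1^-<E_1^{\rm d}\quad\text{if }3\mid N,\qquad\qquad E_1^{\rm d}<E_1^+\quad\text{if }3\nmid N .\tag{11}
$$

*The ground state is thus unique and even when $3\mid N$, and exactly two-fold degenerate otherwise.*

The argument is a many-body analogue of Ince's proof that even and odd periodic solutions of the Mathieu equation cannot coexist [17].

*Proof.* **Step 1: $W$ is injective on states with $D=\ell\ge2$.** Direct calculation gives $[X^\dagger,X]=[Y^\dagger,Y]=D$. If $D\chi=\ell\chi$, then

$$
\|Y\chi\|^2=\|Y^\dagger\chi\|^2+\ell\|\chi\|^2\ge\ell\|\chi\|^2 .
$$

The vector $Y\chi$ has $D=\ell-1$. Applying the same estimate to $X$ gives

$$
\|W\chi\|\ge\frac U3\sqrt{\ell(\ell-1)}\,\|\chi\|.\tag{12}
$$

**Step 2: $E_k^+\le E_k^-$.** A Fock state with $D=0$ has $n_+=n_-$, so $R$ is the identity on the subspace $D=0$. Odd singlets therefore have no component there.

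It follows that $A={\rm sgn}(D)$ maps odd singlets isometrically to even singlets with no $D=0$ component. Since $H$ changes $D$ by at most three, it has no matrix elements between $D\ge3$ and $D\le-3$. Hence $\langle A\chi|H|A\chi\rangle=\langle\chi|H|\chi\rangle$ for every odd singlet $\chi$.

Take the image under $A$ of the span of the first $k$ odd eigenvectors. This $k$-dimensional space contains a unit vector $\xi$ orthogonal to the first $k-1$ even eigenvectors. Then

$$
E_k^+\le\langle\xi|H|\xi\rangle\le E_k^- .\tag{13}
$$

**Step 3: equality is impossible.** Suppose $E_k^+=E_k^-$. The first inequality in (13) is then saturated, so $\xi$ is an eigenvector of $H$. Let $\xi_\ell$ be its component with $D=\ell$. We have $\xi_0=0$ and $\xi_{-\ell}=R\xi_\ell$.

Choose the smallest positive $\ell$ with $\xi_\ell\neq0$. Since $\xi_{\ell-3}=0$, the eigenvalue equation at $D=\ell-3$ reads

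$$
W\xi_\ell+W^\dagger\xi_{\ell-6}=0 .
$$

If $\ell\ge6$, the second term vanishes. If $\ell=3$, it equals $W^\dagger R\xi_3=RW\xi_3=W\xi_3$, because $W\xi_3$ has $D=0$. In both cases $W\xi_\ell=0$, which contradicts (12). This proves (10).

**Step 4: the lowest levels.** If $3\mid N$, Theorem 2(iii) shows that $\Psi_{\rm even}$ and $\Psi_{\rm odd}$ are singlets. Every doublet contains an odd state orthogonal to $\Psi_{\rm odd}$, so Theorem 1 gives $E_1^-<E_1^{\rm d}$. If $3\nmid N$, Theorem 2(ii) shows that the ground space consists of exactly one doublet. ∎

### 5.2 Cat doublets and bifragmentation

The two-mode model of Ref. [2] produces degenerate pairs $|n_+,n_-\rangle=|k,N-k\rangle$ and $|N-k,k\rangle$, with $k<N/2$. Their first-order energies are $(U/3)k(N-k)$ plus a constant. If $3\nmid N-2k$, symmetry keeps the pair degenerate. If $3\mid N-2k$, the pair gives an even and an odd singlet with the same index in their families. By (10), these two levels are strictly split, with the even one lower, at every $U>0$.

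For $N=3q$ the size of the lowest splitting at weak coupling follows by the method of Ref. [6]. Eliminating $b_0$ couples the states $|N-3k,3k\rangle$ through $-(U^2/27J)X^3$. Their energies above the ends of this chain are $3Uk(q-k)$.

A direct jump over $l$ links is $O(U^{2l})$, whereas $l$ single steps give $O(U^{l+1})$. The path made of single steps therefore dominates. Using $\langle\Phi_-|X^N|\Phi_+\rangle=N!$, we obtain at fixed $N$

$$
E_1^--E_1^+=6U\,\frac{(3q)!}{[(q-1)!]^2}\left(\frac{U}{81J}\right)^q\big[1+O(U/J)\big].
$$

Theorem 5 shows that this splitting stays positive all the way into the Mott regime.

For $3\mid N$, fragmentation is then a property of the unique ground state and involves no choice of superposition. This state is an eigenstate of $T$ and $R$. Its density matrix is therefore diagonal in $b_+,b_-,b_0$, and the two semifluxons are equally populated.

To bound the third population, note that up to a constant

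$$
H=3Jn_0+\frac U2\sum_{j=1}^3(n_j-N/3)^2 .
$$

The trial state $\Phi_+$ gives $3J\langle n_0\rangle\le UN/3$. The Mott state has energy $JN$ and is not an eigenstate, so also $3J\langle n_0\rangle<JN$. For every $U>0$ and every $N$ divisible by three, we conclude that

$$
p_1=p_2=\frac{1-p_3}{2},\qquad p_3<\frac13,\qquad p_3\le\frac{U}{9J}.
$$

The last bound is independent of $N$. Nearly perfect bifragmentation thus holds whenever $U\ll J$, however large $NU/J$ is.

## 6. Summary and conclusions

The symmetry and degeneracy of the ground state of the symmetric π-phase trimer depend only on whether three divides $N$. If it does, the ground state is unique and even, and its two leading natural orbitals are equally populated semifluxons. If it does not, there are exactly two ground states, and the Hamiltonian does not select the cat superposition. Both statements hold at every repulsion. Away from $\gamma=-1$, Eq. (6) gives the condensed fractions and the extent of the fragmented region at large $N$.

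For mirror-symmetric rings of any length, the ground state can be degenerate only at half a flux quantum. The persistent current keeps its sign on $0<\phi<\pi$ at all temperatures.

Three questions remain open. For uniform rings with $L\ge4$ at integer filling, we have not excluded finitely many accidental crossings in $U/J$, because the proof of (10) is specific to three modes. We have not counted the parity crossings that occur as $\gamma$ varies. Biases that break the mirror symmetry are also outside the scope of our arguments.

## Appendix. Expansion of the partition function

We derive Eq. (5) by a loop expansion, in the spirit of those used for quantum spin systems [18]. The Dyson series is

$$
Z=\sum_{n\ge0}\ \int_{t_i\ge0,\ \sum t_i=\beta}{\rm Tr}\big[e^{-t_0H_0}Ke^{-t_1H_0}\cdots Ke^{-t_nH_0}\big].
$$

Write $(C_j^1,C_j^2)=(c_j,d_j)$, and introduce the unit vectors $e_0=(1,0)$ and $e_\phi=(\cos\frac\phi2,\sin\frac\phi2)$. Then $K$ is a positive combination of the operators

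$$
\sum_\alpha C_j^{\alpha\dagger}C_{j\pm1}^\alpha,\qquad\sum_{\alpha,\alpha'}C_j^{\alpha\dagger}C_j^{\alpha\dagger}C_j^{\alpha'}C_j^{\alpha'},\qquad(e_\phi\cdot C_1)^\dagger(e_\phi\cdot C_1),
$$

together with $(e_0\cdot C_M)^\dagger(e_0\cdot C_M)$ for even $L$, or $(e_0\cdot C_M)^\dagger a_{M+1}$ and its adjoint for odd $L$.

Each of these operators changes the occupations on which $H_0$ depends by a fixed amount. Choose a sequence of them and the initial values of those occupations. The exponentials then become positive numbers independent of $\phi$.

What remains is the trace of the operator product against the projector onto the initial occupations. For the pair $j$ this projector is

$$
\frac1{N_j!}\sum_{\alpha_1,\dots,\alpha_{N_j}}C_j^{\alpha_1\dagger}\cdots C_j^{\alpha_{N_j}\dagger}|{\rm vac}\rangle\langle{\rm vac}|\,C_j^{\alpha_{N_j}}\cdots C_j^{\alpha_1}.
$$

The trace is thus a sum of vacuum expectation values. The central site, if present, contributes a non-negative factor independent of $\phi$.

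The index of each operator $C$ or $C^\dagger$ is either summed together with that of exactly one other operator, or contracted with $e_0$ or $e_\phi$. By Wick's theorem, each non-vanishing pairing identifies indices with weight one. The indices then form closed loops and open strings:

- A closed loop contributes 2.
- A string with the same vector at both ends contributes 1.
- A string joining $e_0$ to $e_\phi$ contributes $\cos(\phi/2)$.

The total number of $e_\phi$ ends is even, so the number of strings of the last type is even. Every term is therefore a non-negative constant times $\cos^{2k}(\phi/2)$. The series converges at $\phi=0$, where each term is largest, so it can be regrouped by powers. This proves Eq. (5).
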